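\documentclass[10pt]{amsart}
\usepackage{amssymb, amsmath}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Proj}{\mathrm{Proj}\,}
\newcommand{\gr}{\mathrm{gr}\,}
\newcommand{\dv}{\mathrm{div}\,}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tU}{\widetilde{U}}
\newcommand{\cL}{\mathcal L}
\newcommand{\fA}{\mathfrak A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[K-instability over nodal curves]{K-instability of the moduli spaces\\ of orthogonal bundles over nodal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
When a smooth curve acquires a node, conformal blocks provide a natural limit of the Fano moduli space of $G$-bundles. We show that for $G=\Spin(N)$ with $N\ge 7$, and for every irreducible one-nodal curve of genus $g\ge 3$, this limit is never a K-semistable Fano variety. We also show that for every simple group not of type $A$, including the symplectic groups, the further degeneration given by the factorization rule is not K-semistable in large genus. Both obstructions vanish for vector bundles.
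\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth projective curve of genus $g\ge 3$ over $\cc$, and $G$ a simple simply connected group. The moduli space $M_G(C)$ of semistable $G$-bundles is a Fano variety of Picard number one \cite{KN}. Its minimal rational curves were identified with Hecke curves by Sun \cite{Sun} for vector bundles, and by Choe, Chung and Lee \cite{CCL} for symplectic and orthogonal bundles. Following Hwang \cite{Hw}, these curves were used to prove that the tangent sheaf is simple \cite{CHH} and then that it is stable \cite{WW}.

The stronger question behind these results is whether $M_G(C)$ is K-stable, and thus K\"ahler--Einstein. For bundles of rank two and odd degree, Keller proved this for a general curve by degeneration (see \cite[\S 1]{CR}), and Cheltsov and Ross \cite{CR} proved it for every curve.

For an arbitrary group there is a natural degeneration. The conformal blocks of all levels form a flat family of graded algebras $\mathcal A(C)$ over the stack of stable curves \cite{Ma, BG}, and $\Proj \mathcal A(C)=M_G(C)$ for smooth $C$. One might hope that the fibers over irreducible nodal curves are K-semistable. This would give the K-semistability of $M_G(C)$ for general $C$, and would determine its limits in the K-moduli space. The goal of this paper is to show that this fails for orthogonal bundles.

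\begin{theorem}\label{main1}
Let $G=\Spin(N)$ with $N\ge 7$, and let $C_0$ be an irreducible curve of arithmetic genus $g\ge 3$ with one node. If $\mathcal A(C_0)$ is finitely generated, then $X=\Proj \mathcal A(C_0)$ is not K-semistable. More precisely, there is a divisorial valuation $v$ over $X$ with
\[
A_X(v)=2, \qquad S_X(v)\ >\ \max\Big\{2,\ 2.36\cdot\frac{N-2}{N-1}\Big\}.
\]
\end{theorem}

The invariants $A_X$ and $S_X$ are recalled in \S\:\ref{moduli}. Finite generation (see \cite{BG, Wil} for types $A$ and $C$) is assumed only so that the limit is a projective variety. The condition $N\ge 7$ excludes exactly the spin groups of type $A$ or $C$.

The factorization rule gives a filtration of $\mathcal A(C_0)$ whose associated graded algebra $\gr\mathcal A(C_0)$ carries an action of a maximal torus. This is the first step in Manon's construction of degenerations of the moduli spaces \cite{Ma}. Our second result includes symplectic bundles.

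\begin{theorem}\label{main2}
Suppose that $G$ is not of type $A$. There is a number $g_0(G)$ such that, for $g\ge g_0(G)$ and $C_0$ as above, the variety $\Proj\gr\mathcal A(C_0)$ has a nonzero Futaki invariant whenever $\gr\mathcal A(C_0)$ is finitely generated. In particular it is not K-semistable.
\end{theorem}

These theorems do not settle the K-stability of $M_G(C)$ for a smooth curve, since a K-stable variety can have K-unstable limits. They show that the route through these degenerations is closed, and that a K-semistable limit of orthogonal moduli spaces over $C_0$ must be a different variety from the one given by conformal blocks.

The idea of the proof is as follows. A bundle over $C_0$ is a bundle over the normalization together with a gluing parameter in $G$. Letting this parameter go to infinity gives valuations, whose $\beta$-invariants compare the barycenter of a measure on the Weyl alcove with the point $\rho/h$. This formula is modeled on Delcroix's criterion for group compactifications \cite{De}. By the Verlinde formula, the measure is close to the distribution of conjugacy classes in the compact form of $G$. Theorem \ref{main1} then becomes an estimate for the second eigenangle of a random orthogonal matrix, and Theorem \ref{main2} follows from the transcendence of $\pi$.

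In \S\:\ref{moduli} we describe the limit variety. The valuations are constructed in \S\:\ref{valuations}, and the barycenter is studied in \S\:\ref{verlinde}. We prove Theorem \ref{main1} in \S\:\ref{orthogonal} and Theorem \ref{main2} in \S\:\ref{other}.

\section{Moduli spaces over a nodal curve}\label{moduli}

\textbf{Throughout, $G$ is simple and simply connected of rank $r\ge 2$, and $g\ge 3$.} Let $Z$ be the center, $T$ a maximal torus, $\theta$ the highest root and $\rho$ the half sum of the positive roots. We normalize the invariant form by $(\theta,\theta)=2$ and use it to identify coweights with vectors in the weight space. The dual Coxeter number is $h=(\rho,\theta)+1$. Put
\[
\alpha_0(x)=1-(\theta,x), \qquad \fA=\{x \text{ dominant} : \alpha_0(x)\ge 0\},
\]
and let $P_k$ be the set of weights in $k\fA$.

Let $\tC$ be the normalization of $C_0$, with points $p,q$ over the node. The Picard group of the stack $\Bun_G(\tC)$ is generated by the theta line bundle $\cL$, and its canonical bundle is $\cL^{-2h}$ \cite{KN, LS}. The pull-back morphism $\Bun_G(C_0)\to\Bun_G(\tC)$ has fiber $\mathrm{Isom}(E_p,E_q)\cong G$ over $E$. We write $\cL$ also for the pull-back of $\cL$. By \cite{BF},
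\[
\mathcal A(C_0)=\bigoplus_{k\ge 0}\mathcal A_k, \qquad \mathcal A_k=H^0(\Bun_G(C_0),\cL^k).
\]
The decomposition $\cc[G]=\bigoplus_\lambda V_\lambda^*\otimes V_\lambda$ along the fibers gives the factorization rule
\begin{equation}\label{fact}
\mathcal A_k=\bigoplus_{\lambda}\mathcal A_{k,\lambda}, \qquad
\mathcal A_{k,\lambda}=H^0\big(\Bun_G(\tC),\ \cL^k\otimes V_\lambda^*(E_p)\otimes V_\lambda(E_q)\big).
\end{equation}
The space $\mathcal A_{k,\lambda}$ vanishes unless $\lambda\in P_k$, in which case it is the space of conformal blocks on $(\tC,p,q)$ with weights $\lambda^*,\lambda$ \cite{LS, Te}.

Let $\tU\subset M_G(\tC)$ be the locus of stable bundles with automorphism group $Z$. The remaining bundles have codimension at least two in $\Bun_G(\tC)$ \cite[Theorem II.6]{Fa}; the exception in genus two does not occur since $r\ge2$. As $Z$ acts trivially on $\mathrm{Isom}(E_p,E_q)$, the bundles over $C_0$ with pull-back in $\tU$ are parametrized by a smooth variety $U$. The map $U\to\tU$ is \'etale locally the projection $\tU\times G\to\tU$, with transition functions in $G\times G$. A bi-invariant volume form on $G$ trivializes the relative canonical bundle. Hence
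\begin{equation}\label{anticanonical}
H^0(U,\omega_U^{-m})=\mathcal A_{2hm}.
\end{equation}

\begin{lemma}\label{compactification}
Suppose that $\mathcal A(C_0)$ is finitely generated. Then $X=\Proj\mathcal A(C_0)$ is normal, it contains $U$ as an open subset with complement of codimension at least two, and $-K_X$ is an ample $\mathbb Q$-Cartier divisor.
\end{lemma}

\begin{proof}
By \eqref{anticanonical}, $X$ is the Proj of the normal ring $\bigoplus_m H^0(U,\omega_U^{-m})$. For a nonzero homogeneous element $s$ of positive degree, the nonvanishing loci satisfy $\mathcal O(X_s)=\mathcal O(U_s)$.

The group $G$ has trivial Picard group and only constant units, so every divisor class on $U$ comes from $\tU$. Thus every nonzero effective divisor on $U$ has a multiple in $|-mK_U|$ for some $m$. Here $m>0$, because $\mathcal A_0=\cc$ and $\mathcal A_k=0$ for $k<0$. The complement of an affine open subset of $U$ is a nonzero divisor, so every such subset has the form $U_s$, and then $U_s\cong X_s$. Therefore $U\to X$ is an open immersion.

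The equalities $\mathcal O(X_s)=\mathcal O(U_s)$ show that $X\setminus U$ contains no divisor. So $\mathcal O_X(-mK_X)$ is the ample tautological sheaf of degree $2hm$ for sufficiently divisible $m$.
\end{proof}

For a divisorial valuation $v$ over $X$, let $A_X(v)$ be its log discrepancy. For sufficiently divisible $m$, choose a basis $s_1,\dots,s_d$ of $H^0(X,-mK_X)$ compatible with the filtration by $v$. Put
\[
S_X(v)=\lim_{m\to\infty}\frac{1}{md}\sum_i v(\dv s_i), \qquad \beta(v)=A_X(v)-S_X(v);
\]
the limit exists by \cite{BJ}. If $X$ is K-semistable, then it is klt \cite{Od} and $\beta(v)\ge 0$ for all $v$ \cite{Fu, Li}.

\section{Valuations at the node}\label{valuations}

Let $\xi\ne 0$ be a dominant cocharacter of $T$. On the big cell $N^-\times T\times N^+\subset G$, write a regular function as $f=\sum_\chi c_\chi e^\chi$, where the $e^\chi$ are characters of $T$ and $c_\chi\in\cc[N^-\times N^+]$. Define
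\[
v_\xi(f)=-\max\{(\chi,\xi) : c_\chi\neq 0\}.
\]
This is a divisorial valuation, coming from a toric partial compactification of $T$.

\begin{lemma}\label{invariant}
Write $f\in\cc[G]$ as $\sum f_\lambda$ with $f_\lambda\in V_\lambda^*\otimes V_\lambda$. Then
\[
v_\xi(f)=-\max\{(\lambda,\xi): f_\lambda\ne 0\}.
\]
In particular $v_\xi$ is invariant under $G\times G$.
\end{lemma}

\begin{proof}
Only characters $\chi\le\lambda$ occur in $f_\lambda$. Let $w_\lambda$ be a highest weight vector and $w_\lambda^*$ the dual coordinate. For the matrix coefficient $\langle w^*,n^-tn^+w\rangle$, the coefficient of $e^\lambda$ is
\[
\langle w^*,n^-w_\lambda\rangle\,\langle w_\lambda^*,n^+w\rangle .
\]
This defines an injective map $V_\lambda^*\otimes V_\lambda\to\cc[N^-]\otimes\cc[N^+]$. Among the $\lambda$ with $f_\lambda\neq0$ and $(\lambda,\xi)$ largest, take one which is maximal for the dominance order. No other component of $f$ contributes to $e^\lambda$, so $c_\lambda\ne0$.
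\end{proof}

By invariance, $v_\xi$ descends along the \'etale trivializations to a divisorial valuation of $\cc(U)$, trivial on $\cc(\tU)$. We denote it again by $v_\xi$. Put
\[
d_k(\lambda)=\dim\mathcal A_{k,\lambda},\qquad d_k=\dim\mathcal A_k,\qquad
b_k=\frac{1}{d_k}\sum_{\lambda\in P_k}d_k(\lambda)\,\frac{\lambda}{k}\ \in\ \fA .
\]
Fix a limit point $b\in\fA$ of the sequence $(b_{j!})_{j\ge1}$. We will see in \eqref{lower} that $d_k(\lambda)>0$ for every $\lambda\in P_k$.

\begin{prop}\label{beta}
Let $X$ be as in Lemma \ref{compactification}. Then
\[
\beta(v_\xi)=2\,(hb-\rho,\ \xi).
\]
For $\xi=\theta$ we have $A_X(v_\theta)=2$ and $S_X(v_\theta)=2h\,\alpha_0(b)$.
\end{prop}

\begin{proof}
For $v=c\cdot\mathrm{ord}_D$ and a rational $m$-canonical form $\eta$, put $a_v(\eta)=c\,(1+\mathrm{ord}_D(\eta)/m)$. This depends only on the function field. By the definition of the log discrepancy, a section $s$ of $-mK_X$ satisfies
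\[
a_v(s^{-1})=A_X(v)-v(\dv s)/m .
\]
On the big cell the invariant volume form of $G$ is $e^{2\rho}\,dn^-\wedge d\log t\wedge dn^+$, and the value of $a_{v_\xi}$ on this form is $-(2\rho,\xi)$. Write $s=\sum s_\lambda$ according to \eqref{fact} and \eqref{anticanonical}. Then Lemma \ref{invariant} gives
\begin{equation}\label{order}
A_X(v_\xi)-\frac{v_\xi(\dv s)}{m}=\frac1m\max\{(\lambda,\xi):s_\lambda\neq0\}-(2\rho,\xi).
\end{equation}
Hence a union of bases of the spaces $\mathcal A_{2hm,\lambda}$ is compatible with $v_\xi$. Averaging \eqref{order} over this basis gives $2(hb_{2hm}-\rho,\xi)$, and the first claim follows in the limit.

For sufficiently divisible $m$, the system $|-mK_X|$ is base point free, so the minimum of $v_\theta(\dv s)$ is zero. The maximum of $(\lambda,\theta)$ on $P_{2hm}$ is $2hm$. Thus \eqref{order} gives $A_X(v_\theta)=2h-2(h-1)=2$. Finally $\beta(v_\theta)=2-2h\,\alpha_0(b)$ by the first claim.
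\end{proof}

\begin{remark}
Let $e_\theta$ be a highest root vector. The number $-v_\theta(f)$ is the degree of $f$ on a general curve $t\mapsto a\exp(te_\theta)a'$ in $G$. These curves are the counterparts at the node of the Hecke curves. For $\Spin(N)$ their directions are given by isotropic planes, as in \cite[\S 4.3]{CCL}. We will not use this description.
\end{remark}

\section{The barycenter of the weights}\label{verlinde}

Let $\mu$ be the probability measure on $\fA$ with density proportional to
\begin{equation}\label{weyl}
\prod_{\alpha>0}\sin^2\pi(\alpha,x).
\end{equation}
We write $\EE$ for the expectation with respect to $\mu$, and $b_\infty=\EE(x)$ for its barycenter. Put
\[
\zeta=\sum_{\lambda\ \mathrm{dominant}}(\dim V_\lambda)^{2-2g}.
\]

\begin{lemma}\label{mixture}
We have $b=\zeta^{-1}b_\infty+(1-\zeta^{-1})\,b'$ for some $b'\in\fA$. In particular $\alpha_0(b)\ge\zeta^{-1}\alpha_0(b_\infty)$, and $b\to b_\infty$ as $g\to\infty$.
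\end{lemma}

\begin{proof}
Let $(S_{\lambda\nu})$ be the unitary symmetric $S$-matrix of level $k$. The Verlinde formula \cite{Be} on $\tC$ reads
\[
d_k(\lambda)=\sum_{\nu\in P_k}S_{0\nu}^{2-2g}\,|S_{\lambda\nu}|^2 .
\]
The center $Z$ acts on $P_k$ by symmetries of the alcove, with $|S_{\lambda,z\nu}|=|S_{\lambda\nu}|$, and the orbit of $0$ has $|Z|$ elements. Keeping only this orbit, we get
\begin{equation}\label{lower}
d_k(\lambda)\ \ge\ |Z|\,S_{00}^{2-2g}\,S_{0\lambda}^2\ >\ 0 .
\end{equation}
On the other hand, Witten's formula for the leading term of the Verlinde number \cite{Wit, BL} says that
\[
\frac{d_k}{|Z|\,S_{00}^{2-2g}}\ \longrightarrow\ \zeta \qquad (k\to\infty).
\]
The numbers $S_{0\lambda}^2$ have sum one, and are proportional to the values of \eqref{weyl} at $x=(\lambda+\rho)/(k+h)$. So the measures $\sum_\lambda S_{0\lambda}^2\,\delta_{\lambda/k}$ converge to $\mu$. By \eqref{lower}, every weak limit of the probability measures $d_k^{-1}\sum_\lambda d_k(\lambda)\delta_{\lambda/k}$ dominates $\zeta^{-1}\mu$. This proves the first claim. The others follow since $\alpha_0\ge0$ on $\fA$ and $\zeta\to1$ as $g\to\infty$.
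\end{proof}

\begin{remark}\label{typeA}
In type $A$ the center permutes the vertices of $\fA$ transitively and preserves $d_k(\lambda)$. So $b$ is the centroid of $\fA$, which is $\rho/h$, and $\beta(v_\xi)=0$ for all $\xi$. This applies to $\Spin(6)=\mathrm{SL}(4)$, so $v_\theta$ does not destabilize for $N=6$.
\end{remark}

\begin{lemma}\label{zeta}
For $G=\Spin(N)$ with $N\ge7$, we have $\zeta<1.0033$.
\end{lemma}

\begin{proof}
A simple compact Lie group has at most $j$ irreducible representations of dimension at most $j$ \cite{GLM}. The nontrivial ones of $\Spin(N)$ have dimension at least $7$. Since $2g-2\ge4$,
\[
\zeta\ \le\ 1+6\cdot7^{-4}+\sum_{j\ge8}j^{-4}\ <\ 1.0033. \qedhere
\]
\end{proof}

\section{Instability in the orthogonal case}\label{orthogonal}

\textbf{In this section $G=\Spin(N)$ with $N\ge7$.} Put $n=\lfloor N/2\rfloor$ and $\ell=N-1$, so that $h=\ell-1$.

\subsection{Eigenangles}
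In the standard orthonormal coordinates, the alcove is given by $x_1+x_2\le1$ together with
\[
x_1\ge\dots\ge x_n\ge0\quad(N\text{ odd}),\qquad x_1\ge\dots\ge x_{n-1}\ge|x_n|\quad(N\text{ even}).
\]
Put $\phi_j=\big|\pi-2\pi|x_j|\big|$. These are the eigenangles of the corresponding rotation, measured from $-1$, and $0\le\phi_1\le\dots\le\phi_n\le\pi$. By \eqref{weyl}, their joint density is proportional to
\begin{equation}\label{density}
\prod_{i<j}\sin^2\frac{\phi_j-\phi_i}{2}\,\sin^2\frac{\phi_j+\phi_i}{2},
\end{equation}
multiplied by $\prod_j\cos^2(\phi_j/2)$ when $N$ is odd. This is a determinantal process (see \cite[Chapter 5]{KS}) with kernel
\[
K(\phi,\psi)=\frac1\pi\sum_{m\in J}\cos m\phi\,\cos m\psi,\qquad
J=\Big\{-\frac{\ell-1}{2},\ -\frac{\ell-3}{2},\ \dots,\ \frac{\ell-1}{2}\Big\}.
\]

We rescale by $s_j=\ell\phi_j/2\pi$. The reflection $x_1\mapsto1-x_1$ preserves $\fA$ and $\mu$, so $\EE(x_1)=\frac12$. Since $x_2=\frac12-\phi_2/2\pi$, we obtain
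\begin{equation}\label{second}
\alpha_0(b_\infty)=\EE(s_2)/\ell .
\end{equation}
We will bound $\EE(s_1+s_2)$ from below and $\EE(s_1)$ from above.

The one-point function of the rescaled process is
\begin{equation}\label{one}
R_1(s)=1+\frac1\ell\sum_{m\in J}\cos\frac{4\pi ms}{\ell}=1+\frac{\sin2\pi s}{\ell\sin(2\pi s/\ell)} .
\end{equation}
Its two-point function satisfies
\begin{equation}\label{two}
R_2(s,t)\ \le\ \frac{\pi^4}{5}\,(s^2-t^2)^2 .
\end{equation}
To see this, put $\phi=2\pi s/\ell$ and $\psi=2\pi t/\ell$, and consider the vectors $u=(\cos m\phi)_{m\in J}$ and $u'=(\cos m\psi)_{m\in J}$. Then
\[
R_2(s,t)=\frac{4}{\ell^2}\,|u\wedge u'|^2\ \le\ \frac{4}{\ell^2}\,|u|^2\,|u-u'|^2 .
\]
Now \eqref{two} follows from the three bounds
\[
|u|^2\le\ell,\qquad |\cos m\phi-\cos m\psi|\le\tfrac12m^2|\phi^2-\psi^2|,\qquad
\sum_{m\in J}m^4\le\int_{-\ell/2}^{\ell/2}y^4\,dy=\frac{\ell^5}{80}.
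\]

\subsection{Two estimates}

\begin{lemma}\label{sum}
We have $\EE(s_1+s_2)\ge49/32$. For $N=7$ we have $\EE(s_1+s_2)>1.552$.
\end{lemma}

\begin{proof}
Let $\nu(s)$ be the number of $j$ with $s_j\le s$. Then $s_1+s_2=\int_0^\infty\max\{2-\nu(s),0\}\,ds$. Put $a=7/4$ and $\Phi=2\pi a/\ell$, so that $\Phi<\pi$. By \eqref{one},
\begin{equation}\label{fejer}
\begin{split}
\EE(s_1+s_2)\ &\ge\ 2a-\int_0^a(a-s)R_1(s)\,ds\\
&=\ 2a-\frac{a^2}{2}-\frac{\ell}{8\pi^2}\sum_{m\in J}\frac{\sin^2m\Phi}{m^2},
\end{split}
\end{equation}
where a term with $m=0$ is read as $\Phi^2$. By Poisson summation, the same sum over all of $\mathbb Z$, or over all of $\mathbb Z+\frac12$, equals $\pi\Phi$. So the right side is at least $2a-a^2/2-a/4=49/32$.

For $\ell=6$, the sum in \eqref{fejer} is
\[
8\sin^2\frac{7\pi}{24}+\frac89\sin^2\frac{7\pi}{8}+\frac{8}{25}\sin^2\frac{35\pi}{24}\ <\ 5.481 .
\]
Hence the right side exceeds $1.96875-0.4166>1.552$.
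\end{proof}

\begin{lemma}\label{first}
We have $\EE(s_1)<0.346$.
\end{lemma}

\begin{proof}
Let $f$ be the density of $s_1$, and $Q(s)$ the probability that $s_1>s$. A point of the process at $s$ is the first one unless there is another point in $[0,s)$. Hence $f(s)\ge R_1(s)-\int_0^sR_2(s,t)\,dt$. For $0<s\le\frac12$, the formulas \eqref{one} and \eqref{two} give
\[
f(s)\ \ge\ 1+\frac{\sin2\pi s}{2\pi s}-\frac{8\pi^4}{75}s^5,
\qquad
Q(s)\ \le\ 1-s-\frac{\mathrm{Si}(2\pi s)}{2\pi}+\frac{4\pi^4}{225}s^6,
\]
where $\mathrm{Si}(y)=\int_0^y t^{-1}\sin t\,dt$. Take $c=2/5$. Using $\mathrm{Si}(4\pi/5)>1.7816$ and $\int_0^y\mathrm{Si}=y\,\mathrm{Si}(y)+\cos y-1$, we find
\[
f(c)>1.127,\qquad Q(c)<0.3236,\qquad \int_0^cQ(s)\,ds<0.2829 .
\]

The density \eqref{density}, with or without the additional factor, is log-concave on the simplex of ordered angles. By Pr\'ekopa's theorem on marginals, $Q$ is log-concave. Its tangent line at $c$ on the logarithmic scale gives
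\[
Q(s)\le Q(c)\exp\big(-(s-c)f(c)/Q(c)\big).
\]
Therefore
\[
\EE(s_1)=\int_0^\infty Q(s)\,ds\ <\ 0.2829+\frac{Q(c)^2}{f(c)}\ <\ 0.2829+0.0930\ <\ 0.346 . \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
We take $v=v_\theta$. By Proposition \ref{beta}, $A_X(v)=2$. By the same proposition, Lemmas \ref{mixture} and \ref{zeta}, and \eqref{second},
\[
\frac{S_X(v)}{2}=h\,\alpha_0(b)\ >\ \frac{N-2}{N-1}\cdot\frac{\EE(s_2)}{1.0033}.
\]
Lemmas \ref{sum} and \ref{first} give $\EE(s_2)>1.185$. So the right side exceeds $1.18\cdot\frac{N-2}{N-1}$, which is greater than $1$ for $N\ge8$. For $N=7$ they give $\EE(s_2)>1.206$, and the right side exceeds $1.005/1.0033>1$. In all cases $\beta(v)<0$, so $X$ is not K-semistable.
\end{proof}

\section{Symplectic bundles and other groups}\label{other}

For a general group we do not determine the signs of the numbers $\beta(v_\xi)$. We show only that they do not all vanish in large genus.

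\begin{prop}\label{trans}
If $G$ is not of type $A$, then $b_\infty\neq\rho/h$.
\end{prop}

\begin{proof}
We first make an observation. Let $\Sigma$ be a rational simplex, $F$ a polynomial with rational coefficients, and $\gamma\ne0$ a rational linear form. Then the average of $F(x)e^{2\pi i\gamma(x)}$ over $\Sigma$ is a polynomial in $1/\pi$ with algebraic coefficients and no constant term.

Indeed, integrate by parts along a rational vector on which $\gamma$ is nonzero. This produces a factor $1/\pi$, and leaves integrals with $F$ of lower degree or over the facets of $\Sigma$, with their lattice measures. We repeat until $\gamma$ is constant on the face in question, where the integral is a rational multiple of a root of unity.

Now the density \eqref{weyl} is proportional to the trigonometric polynomial $\prod_\alpha(1-e^{2\pi i(\alpha,x)})$, the product being over all roots. It is invariant under the affine Weyl group, so its average over $\fA$ is its constant term. By the observation, the coordinates of $b_\infty$ are polynomials in $1/\pi$ with algebraic coefficients, whose constant terms are the coordinates of the centroid of $\fA$.

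Suppose that $b_\infty=\rho/h$. Since $\pi$ is transcendental, these polynomials are constant, and the centroid equals $\rho/h$. The vertices of $\fA$ are $0$ and the points $\omega_i/a_i^\vee$, where the $\omega_i$ are the fundamental weights and the $a_i^\vee$ are the comarks. Hence $(r+1)a_i^\vee=h$ for every $i$. As $h=1+\sum_ia_i^\vee$, all comarks equal one. Since $G$ is not of type $A$, it follows that $G=\mathrm{Sp}(2r)$.

For this group, let $y_1,\dots,y_r\in[0,1]$ be the values of the long positive roots at $x$. Their joint density is proportional to $\det(\sin j\pi y_i)^2$. It is invariant under $y_i\mapsto1-y_i$ applied to all $i$, so $\alpha_0(b_\infty)=\EE(\min_iy_i)$. Integrating the squared determinant over $[s,1]^r$, we get
\[
\alpha_0(b_\infty)=\int_0^1\det\Big((1-s)I+\frac{1}{\pi}B(s)\Big)\,ds,
\]
where
\[
B_{jj}=\frac{\sin2j\pi s}{2j},\qquad
B_{jk}=\frac{\sin(j+k)\pi s}{j+k}-\frac{\sin(j-k)\pi s}{j-k}\quad(j\ne k).
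\]
Expand this integral as a polynomial in $1/\pi$. The coefficient of $\pi^{-2}$ has two sources: the terms linear in $B$, after one integration by parts, and the nonoscillating parts of the terms $-B_{jk}^2$. As $r\ge2$, it equals
\[
\sum_{j=1}^r\frac{1}{4j^2}-\frac{1}{2(r-1)}\sum_{j<k}\Big(\frac{1}{(j+k)^2}+\frac{1}{(k-j)^2}\Big)
\ <\ \frac{\pi^2}{24}-\frac12\ <\ 0 ,
\]
where for the first inequality we keep only the terms $(k-j)^{-2}$ with $k=j+1$. So the polynomial is not constant, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
By Proposition \ref{trans} and Lemma \ref{mixture}, there is a number $g_0(G)$ such that $hb\ne\rho$ for $g\ge g_0(G)$. Choose a strictly dominant cocharacter $\xi$ with $(hb-\rho,\xi)\neq0$.

The algebra $\gr\mathcal A(C_0)$ is the sum of the spaces $\mathcal A_{k,\lambda}$, where the product of $\mathcal A_{k,\lambda}$ and $\mathcal A_{k',\lambda'}$ is projected to $\mathcal A_{k+k',\lambda+\lambda'}$. All other components of the product have strictly smaller pairing with $\xi$. So by Lemma \ref{invariant}, this is the associated graded algebra of $v_\xi$.

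If it is finitely generated, then so is $\mathcal A(C_0)$, and $v_\xi$ defines a test configuration for $X$ with integral central fiber $\Proj\gr\mathcal A(C_0)$. The Donaldson--Futaki invariant of such a test configuration is a positive multiple of $\beta(v_\xi)$ \cite{Fu, Li}, which is nonzero by Proposition \ref{beta}. By definition, it is also the Futaki invariant of the induced $\cc^*$-action on the central fiber. Either this action or its inverse destabilizes the central fiber.
\end{proof}

\begin{remark}
The Futaki invariant depends only on the equivariant Hilbert function. Hence the conclusion of Theorem \ref{main2} also holds for every further flat $T$-equivariant degeneration of the polarized variety $\Proj\gr\mathcal A(C_0)$. In particular, no toric degeneration obtained in this way is K-semistable.
\end{remark}

\end{document}
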